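\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\mi}{{\rm i}}
\newcommand{\me}{{\rm e}}
\newcommand{\md}{{\rm d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Quantum Reflection Probability Determines the Reflection Distance and the Casimir--Polder Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Experiments on quantum reflection count the atoms returning from a surface and miss the phase of the reflected wave.
For an absorbing surface, we derive exact formulas for this phase, for the reflection distance and for the potential itself, with the reflection probability as the only input.
They hold at all velocities for every attractive power law $z^{-n}$ with $n>2$.
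They also hold for the full Casimir--Polder potential of any local, non-magnetic half-space up to an explicit temperature, which is about 1000\,K for hydrogen and helium.
At arbitrary temperature, we prove that the reflection probability on any interval of velocities determines the Casimir--Polder potential uniquely.
In the single-wall description of a rotated grating, an exact angular scan therefore fixes the potential at all distances, without a parametrised model of the atom or the material.
\end{abstract}

\section{Introduction}
A slow atom can be turned back by the attractive Casimir--Polder potential of a surface, although a classical particle would fall onto it. The probability of this quantum reflection depends on the velocity of the atom and on the shape of the potential. It has been measured with cold atoms, thermal beams and condensates~\cite{Shimizu,Druzhinina,Pasquini}, and it serves as a probe of the atom-surface interaction.

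Theory has concentrated on calculating the reflection from a given potential. For power laws, the limits of low and high velocities are known~\cite{Friedrich2002,Arnecke}, and the $z^{-4}$ potential can be solved with Mathieu functions~\cite{Dufour}. Recent work treats hydrogen isotopes on realistic and on charged surfaces~\cite{Guerout,Voronin2026}. Fiedler et al.~\cite{Fiedler} derived the maximum of the badlands function for an arbitrary power law, took it as the reflection distance, and used it to terminate a Riccati equation for the reflection coefficient. They proposed that the reflection rate of a rotated grating probes the potential across its different power laws. This leaves two questions. First, the badlands maximum is not an observable, and its relevance at low velocities has been disputed~\cite{Petersen}. The observable distance is the shift of the reflected wave packet~\cite{Jurisch}, but this requires the phase. Second, it has not been shown that different potentials give different reflection probabilities.

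Both questions are instances of the phase problem of reflectometry. In general, the modulus of a reflection coefficient fixes neither its phase nor the potential, and further data such as reference layers or interference signals are needed~\cite{Klibanov,Aktosun,Novikov}. Logarithmic dispersion relations~\cite{Toll} give the phase for certain surface profiles~\cite{Clinton}. Closest to our approach, Berk and Majkrzak~\cite{Berk} combined the dispersion relation of the transmission amplitude with the Marchenko equation to invert the reflectivity of mirror-symmetric films of known thickness. An atom-surface potential is not symmetric, has infinite range and diverges at the wall.

In this work, we answer both questions for an absorbing wall. We express the phase, the reflection distance and the potential through the reflection probability, Eqs.~\eqref{eq:phase}, \eqref{eq:zr} and \eqref{eq:marchenko}. We prove these formulas for all power laws with $n>2$ and for the full Casimir--Polder potential below an explicit temperature. We then show that the probability determines the Casimir--Polder potential at every temperature. The results involve no cut-off and no semi-classical approximation.

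\section{Matter waves at an absorbing surface}\label{sec:waves}
An atom of mass $m$ that approaches the plane $z=0$ with the perpendicular velocity $v_\perp$ obeys
\begin{equation}
\psi''+\left[k^2+W(z)\right]\psi=0\,,\qquad k=\frac{mv_\perp}{\hbar}\,,\qquad W(z)=-\frac{2m}{\hbar^2}U(z)\,. \label{eq:schr}
\end{equation}
We call the potential \emph{admissible} if $W$ is positive for $z>0$, holomorphic for $\Re z>0$, and satisfies
\begin{equation}
z^nW(z)\to w_0>0\quad(z\to0)\,,\qquad W(z)=O(|z|^{-n'})\quad(z\to\infty) \label{eq:adm}
\end{equation}
for some real $n,n'>2$, uniformly in each sector $|\arg z|\le\gamma<\pi/2$. We write $\nu=1-2/n$ and fix an arbitrary unit of length.

As usual~\cite{Friedrich2002,Dufour}, atoms that reach the wall are lost. The physical solution is then the one that only moves inwards near the wall,
\begin{equation}
\phi(z,k^2)\sim W^{-1/4}\me^{\mi S(z)}\quad(z\to0)\,,\qquad S(z)=\int_z^{z_0}\sqrt{W(t)}\,\md t\,, \label{eq:phi}
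\end{equation}
with a small fixed $z_0$. This corresponds to integrating the Riccati equation of Ref.~\cite{Fiedler} over the whole half-line. Let $f(z,k)\sim\me^{\mi kz}$ be the Jost solution at $z\to\infty$. With the Wronskian $[\psi_1,\psi_2]=\psi_1\psi_2'-\psi_1'\psi_2$, we define the Jost function $F(k)=[\phi,f]$. For real $k\neq0$,
\begin{equation}
2\mi k\,\phi(z,k^2)=F(k)f(z,-k)-F(-k)f(z,k)\,, \label{eq:expand}
\end{equation}
so that the reflection coefficient and the reflection probability for $k>0$ are
\begin{equation}
r(k)=-\frac{F(-k)}{F(k)}=-\sqrt{R(k)}\,\me^{\mi\delta(k)}\,,\qquad R=|r|^2\,. \label{eq:r}
\end{equation}
The current $\Im(\bar\phi\phi')=-1$ is conserved. Evaluating it at infinity gives
\begin{equation}
|F(k)|^2-|F(-k)|^2=4k\,, \label{eq:flux}
\end{equation}
and hence, for $k>0$, $R<1$ and
\begin{equation}
|F(k)|^2=\frac{4k}{1-R(k)}\,,\qquad |F(-k)|^2=\frac{4kR(k)}{1-R(k)}\,. \label{eq:moduli}
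\end{equation}
The probability thus fixes $|F|$ on the entire real axis. Moreover, the boundary condition~\eqref{eq:phi} does not contain the energy. The numerator and the denominator of $r$ are therefore boundary values of a single analytic function, which is what makes the phase recoverable. Appendix~\ref{app:jost} proves the following for every admissible potential.
\begin{enumerate}
\item[(i)] $F$ is holomorphic for $\Im k>0$, continuous for $\Im k\ge0$, and continues analytically through every real $k\ne0$.
\item[(ii)] $F$ has no zeros in the closed first quadrant, including $k=0$.
\item[(iii)] With a real constant $\tau$ and the Blaschke product $\mathcal B$ of the zeros of $F$ in $\Im k>0$,
\begin{equation}
F(k)=\me^{\mi\tau}\mathcal B(k)\exp\left[\frac{1}{\pi\mi}\int_{-\infty}^\infty\left(\frac1{t-k}-\frac{t}{1+t^2}\right)\ln|F(t)|\,\md t\right]\,. \label{eq:factor}
\end{equation}
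\end{enumerate}
By (i) and (ii), $R$ is real-analytic for $k>0$, so its values on any interval determine it everywhere. By (iii), apart from the irrelevant constant $\tau$, the only information missing from $R$ is the set of zeros of $F$ in the second quadrant. These zeros are bound states that decay into the wall.

\section{Phase of the reflected wave}\label{sec:phase}
Such states are excluded by one inequality on a ray in the complex plane,
\begin{equation}
\Im W\!\left(x\me^{-\mi\pi/n}\right)\le\frac{\sin(2\pi/n)}{4x^2}\qquad\text{for all }x>0\,. \label{eq:ray}
\end{equation}
\emph{For an admissible potential that obeys the ray condition~\eqref{eq:ray}, $F$ has no zeros in $\Im k\ge0$. Then $0<R<1$, and for every $k>0$ the phase is}
\begin{equation}
\delta(k)=\frac\pi2+\frac1\pi\int_0^\infty\frac{\Lambda(k\me^{\theta})-\Lambda(k\me^{-\theta})}{\sinh\theta}\,\md\theta\,,\qquad \Lambda=\ln\frac{\sqrt R}{1-R}\,. \label{eq:phase}
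\end{equation}

To prove this, suppose that $F(k)=0$. By (ii), $\pi/2<\arg k\le\pi$, so $\Im k^2\le0$. The solutions $\phi$ and $f$ are proportional, and we consider $y(x)=\phi(x\me^{-\mi\pi/n},k^2)$. Appendix~\ref{app:jost} shows that on this ray $\phi$ decays at the origin and $f$ decays at infinity, together with their derivatives and faster than any power. Multiplying Eq.~\eqref{eq:schr} by $\bar y$ and integrating by parts along the ray yields
\begin{equation}
\me^{2\pi\mi/n}\int_0^\infty|y'|^2\,\md x=\int_0^\infty\left[k^2+W\!\left(x\me^{-\mi\pi/n}\right)\right]|y|^2\,\md x\,.
\end{equation}
The imaginary part and Eq.~\eqref{eq:ray} give $\int|y'|^2\md x\le\int|y|^2/(4x^2)\,\md x$. This contradicts Hardy's inequality, which is strict for $y\not\equiv0$. Thus, $F$ has no zeros and $\mathcal B=1$.

We can now let $k$ approach the real axis in Eq.~\eqref{eq:factor}. The difference of the arguments of $F(-k)$ and $F(k)$ is the principal value
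\begin{equation}
\delta(k)=\frac1\pi\,\mathcal P\!\int_0^\infty\left(\frac1{t-k}-\frac1{t+k}\right)L(t)\,\md t\,,\qquad L(t)=\ln|F(t)F(-t)|=\ln 4t+\Lambda(t)\,. \label{eq:pv}
\end{equation}
The substitution $t=k\me^{\pm\theta}$ and $\int_0^\infty\theta\,\md\theta/\sinh\theta=\pi^2/4$ lead to Eq.~\eqref{eq:phase}. The formula has the form of a gain-phase relation~\cite{Toll}, but it contains $\sqrt R/(1-R)$ where the optical relation has $\sqrt R$.

Every power law $U=-C_n/z^n$ with real $n>2$ satisfies the ray condition, because $W$ is real on the ray. So does the interpolating potential $U=-C_4/[z^3(z+C_4/C_3)]$ used in Ref.~\cite{Fiedler}. There $n=3$, and on the ray $z^3<0$ and $\Im(z+C_4/C_3)^{-1}>0$. For pure power laws, Eq.~\eqref{eq:schr} is a generalised Mathieu equation in the variable $\ln z$, and related integral representations of its Wronskian are known from integrable field theory~\cite{Zamolodchikov}. They rely on the scaling symmetry of the power law, which we have not used.

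Two limits serve as checks. In the borderline case $W=(\mu^2+1/4)/z^2$, the absorbed wave is $\sqrt z\,J_{-\mi\mu}(kz)$, which gives $r=-\mi\me^{-\pi\mu}$. Here $R$ is constant and $\delta=\pi/2$, in agreement with Eq.~\eqref{eq:phase}. For $n>2$, formally inserting the high-velocity law $\Lambda\simeq-b_nk^\nu$~\cite{Friedrich2002} gives $\delta\simeq\pi/2-b_nk^\nu\cot(\pi/n)$. This is the semi-classical phase of the complex turning point at $\arg z=-\pi/n$.

\section{Distance of reflection}
A hard wall at $z_{\rm r}$ has $r=-\me^{-2\mi kz_{\rm r}}$. A wave packet with a narrow velocity spread therefore returns as if from a hard wall at $z_{\rm r}=-\delta'(k)/2$~\cite{Jurisch}. We take this time-of-flight observable as the reflection distance. \emph{Under the ray condition, it is given exactly by}
\begin{equation}
z_{\rm r}(k)=\frac1{2\pi k}\int_0^\infty\frac{\cosh\theta}{\sinh^2\theta}\left[2\Lambda(k)-\Lambda(k\me^\theta)-\Lambda(k\me^{-\theta})\right]\md\theta\,. \label{eq:zr}
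\end{equation}
Indeed, $L$ is real-analytic and $L/(1+t^2)$ is integrable, so the derivative of Eq.~\eqref{eq:pv} is a Hadamard finite part. The finite part vanishes for constant $L$, which leaves
\begin{equation}
\delta'(k)=\frac2\pi\,\mathcal P\!\int_0^\infty\frac{t^2+k^2}{(t^2-k^2)^2}\left[L(t)-L(k)\right]\md t\,.
\end{equation}
With $t=k\me^{\pm\theta}$, the term $\ln4t$ cancels and Eq.~\eqref{eq:zr} follows. Locating the badlands maximum requires the potential, whereas Eq.~\eqref{eq:zr} requires neither its strength nor its exponent.

\section{Reconstruction of the potential}
Equation~\eqref{eq:factor} with $\mathcal B=1$ also gives the Jost function on the imaginary axis,
\begin{equation}
\rho(\kappa)\equiv\frac{4\kappa}{|F(\mi\kappa)|^2}=\exp\left[-\frac1\pi\int_{-\infty}^\infty\frac{\Lambda(\kappa\me^\theta)}{\cosh\theta}\,\md\theta\right]\,. \label{eq:rho}
\end{equation}
We combine it with the phase into the kernel
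\begin{equation}
\Omega(x)=-\frac1\pi\int_0^\infty\sqrt{R(k)}\cos\left[kx+\delta(k)\right]\md k+\frac1{2\pi}\int_0^\infty\rho(\kappa)\,\me^{-\kappa x}\,\md\kappa\,,\qquad x>0\,, \label{eq:Omega}
\end{equation}
where the first term is the distributional Fourier transform of a bounded function. \emph{For every $z>0$, the linear equation}
\begin{equation}
A(z,y)+\Omega(z+y)+\int_z^\infty A(z,t)\,\Omega(t+y)\,\md t=0\,,\qquad y>z\,, \label{eq:marchenko}
\end{equation}
\emph{has exactly one square-integrable solution, and the potential is}
\begin{equation}
U(z)=-\frac{\hbar^2}{m}\frac{\md}{\md z}A(z,z)\,. \label{eq:U}
\end{equation}
Equation~\eqref{eq:marchenko} is a Marchenko equation~\cite{Marchenko} of the kind known for step-like potentials~\cite{Rybkin}. We derive it for the singular absorbing wall in Appendix~\ref{app:marchenko}. The derivation holds for every admissible potential if $\delta$ and $\rho$ are defined through $F$. Hence, $F$ always determines $U$, and a constant phase factor in $F$ plays no role. Under the ray condition, Eqs.~\eqref{eq:phase} and \eqref{eq:rho} supply the kernel from $R$ alone.

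\section{Reflection at the full Casimir--Polder potential}
We consider an atom with the polarisability $\alpha$ in front of a local, non-magnetic half-space with the permittivity $\varepsilon=1+\chi$. We only assume the spectral representations
\begin{equation}
\alpha(\mi\xi)=\int\frac{\md\mu_\alpha(\omega)}{\omega^2+\xi^2}\,,\qquad \chi(\mi\xi)=\chi_\infty+\int\frac{\md\mu_\chi(\omega)}{\omega^2+\xi^2}\,, \label{eq:KK}
\end{equation}
with positive measures and $\chi_\infty\ge0$. Neither function vanishes identically, and $\alpha(0)$ and the total oscillator strength $\int\md\mu_\alpha$ are finite. Dielectrics and Drude or plasma metals are included.

We use the scaled frequency $\zeta=2\xi/c$, the Matsubara values $\zeta_j=j\zeta_1$ with $\zeta_1=4\pi k_{\rm B}T/(\hbar c)$, and $a(\zeta)=mc\,\alpha(\mi\xi)/(64\pi^2\varepsilon_0\hbar)$. We also regard $\chi$ as a function of $\zeta$. With $s$ equal to twice the perpendicular photon wave number, the Casimir--Polder potential of Refs.~\cite{Fiedler,Scheel} becomes
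\begin{equation}
W(z)=\int_0^\infty\me^{-sz}s^2h(s)\,\md s\,,\qquad h(s)=\zeta_1\sideset{}{'}\sum_{\zeta_j<s}a(\zeta_j)\,g\!\left(\zeta_j^2/s^2,\chi(\zeta_j)\right)\,. \label{eq:CP}
\end{equation}
The term $j=0$ has half weight, and at $T=0$ the weighted sum is replaced by $\int_0^s\md\zeta$. The Fresnel coefficients enter through
\begin{equation}
g(u,\chi)=(2-u)\frac{\varepsilon-w}{\varepsilon+w}+u\,\frac{w-1}{w+1}\,,\qquad w=\sqrt{1+u\chi}\,, \label{eq:g}
\end{equation}
with $g(0,\infty)=2$ for metals. These potentials are admissible with $n=3$ (Appendix~\ref{app:CP}).

\subsection{Low and moderate temperatures}
\emph{For every atom and every wall of the form~\eqref{eq:KK}, the ray condition holds if}
\begin{equation}
0\le T\le T_*=\frac{\hbar c}{24\pi k_{\rm B}\beta}\,,\qquad\beta^2=12\,a(0)=\frac{3mc\,\alpha(0)}{16\pi^2\varepsilon_0\hbar}\,. \label{eq:Tstar}
\end{equation}
The proof is given in Appendix~\ref{app:CP}. In this range, Eqs.~\eqref{eq:phase}, \eqref{eq:zr} and \eqref{eq:rho}--\eqref{eq:U} apply to the full potential. The length $\beta=\sqrt{2mC_4}/\hbar$ is the one for a perfect mirror, so $T_*$ does not depend on the material. Hydrogen and ground-state helium-4 have $\beta\approx28$\,nm and $30$\,nm, giving $T_*\approx1100$\,K and $1000$\,K. Metastable argon has $\beta\approx1.5\,\mu$m and $T_*\approx20$\,K, so a different argument is needed for it at room temperature.

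\subsection{Arbitrary temperature}
\emph{If two potentials of the form~\eqref{eq:CP} have the same $R(k)$ on some interval, then $W_1=W_2$. The polarisabilities, permittivities and temperatures $T_1,T_2\ge0$ need not be known or assumed equal.}

Here, we allow $F_1$ and $F_2$ to have zeros and show that they are the same. We use two properties of the tail. First, for $T>0$ the function $h$ is a positive constant on $(0,\zeta_1)$, so that
\begin{equation}
W(z)=\frac{\ell}{z^3}+O(\me^{-\zeta_1z})\quad(z\to\infty)\,,\qquad\ell=\lim_{z\to\infty}z^3W(z)=2h(0^+)>0\,, \label{eq:tail}
\end{equation}
whereas $\ell=0$ at $T=0$. Second, Appendix~\ref{app:threshold} shows that in both cases
\begin{equation}
F(\mi\kappa)=F(0)\left[1+\ell\,\kappa\ln(1/\kappa)\right]+o(\kappa\ln\kappa)\qquad(\kappa\to0^+)\,. \label{eq:threshold}
\end{equation}

By analyticity, $R_1=R_2$ for all $k>0$. Equations~\eqref{eq:moduli} and \eqref{eq:factor} give
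\begin{equation}
F_1(k)=b(k)F_2(k)\,,\qquad b=\me^{\mi(\tau_1-\tau_2)}\,\mathcal B_1/\mathcal B_2\,.
\end{equation}
By (i) and (ii), the zeros of $\mathcal B_{1,2}$ lie in the open second quadrant and have no finite accumulation point. Thus, $b$ is meromorphic in the whole plane, and all its zeros and poles have $\Re k<0$. In particular, $b$ is analytic and non-zero at $k=0$, so Eq.~\eqref{eq:threshold} forces $\ell_1=\ell_2$. If this value is zero, both temperatures vanish. Then the ray condition holds and $b$ is constant.

If $\ell_1=\ell_2>0$, Eq.~\eqref{eq:tail} gives $W_1-W_2=O(\me^{-\sigma z})$ for some $\sigma>0$. Let $\phi^*(z,k^2)=\overline{\phi(z,\bar k^2)}$ and
\begin{equation}
P(k^2)=\lim_{z\to\infty}[\phi_1,\phi_2]\,,\qquad Q(k^2)=\lim_{z\to\infty}[\phi_1,\phi_2^*]\,.
\end{equation}
We have $[\phi_1,\phi_2]'=(W_1-W_2)\phi_1\phi_2$, and likewise for $\phi_2^*$. For $|k|<\sigma/3$, the solutions are uniformly $O(\me^{\sigma z/3})$ by Eq.~\eqref{eq:gronwall}. Both limits therefore exist and are holomorphic in $k^2$ near zero. For real $k\neq0$, Eqs.~\eqref{eq:expand} and \eqref{eq:flux} give $f_2=\frac\mi2\big(\overline{F_2(-k)}\,\phi_2-F_2(k)\,\phi_2^*\big)$. Since $f_1$ and $f_2$ agree at infinity, $F_1=\lim_{z\to\infty}[\phi_1,f_2]$, which reads
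\begin{equation}
\left[Q(k^2)-2\mi\,b(k)\right]F_2(k)=P(k^2)\,\overline{F_2(-k)}\,. \label{eq:PQ}
\end{equation}

Suppose that $P\not\equiv0$. Then $q=(Q-2\mi b)/P$ is meromorphic near $k=0$. By Eqs.~\eqref{eq:flux} and \eqref{eq:PQ}, $|F_2(k)|^2$ coincides for small real $k$ with the meromorphic function
\begin{equation}
H(k)=\frac{4k}{1-q(k)\,\overline{q(\bar k)}}\,.
\end{equation}
As $F_2$ is continuous and $F_2(0)\ne0$, $H$ is holomorphic at zero. Setting $F_2(k)=H(k)/\overline{F_2(\bar k)}$ for $\Im k<0$ now extends $F_2$ continuously, and by Morera's theorem holomorphically, to a disc around zero. This contradicts the logarithm in Eq.~\eqref{eq:threshold}.

Hence, $P\equiv0$, and $b(k)=Q(k^2)/(2\mi)$ is even near zero, and thus everywhere. An even function cannot have zeros or poles only in $\Re k<0$, so it has none. Therefore, $\mathcal B_1$ and $\mathcal B_2$ have the same zeros, and $b$ is again constant. In both cases, $F_1$ and $F_2$ differ by a constant phase. They give the same kernel~\eqref{eq:Omega}, and so $W_1=W_2$.

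\section{Consequences for matter-wave diffraction experiments}
In the arrangement of Ref.~\cite{Fiedler}, a beam with the wave number $K$ meets a grating rotated by the angle $\vartheta$. If edges and the opposite bar are neglected, as they are there, the reflected signal is that of a single wall at $k=K\sin\vartheta$ times a known geometric factor. A scan over any range of angles thus yields $R$ on an interval. By the previous section, these data single out one Casimir--Polder potential, including its non-retarded, retarded and thermal regimes. This covers the potential used in Ref.~\cite{Fiedler} for metastable argon on silicon nitride at any temperature.

The uniqueness concerns exact data. Analytic continuation from a short interval is unstable, and we have not derived a stability estimate for $U$. The phase is better behaved. According to Eq.~\eqref{eq:phase}, an error $\Delta\Lambda$ changes it by at most $\frac\pi2\sup_k|k\,\Delta\Lambda'(k)|$. In Eqs.~\eqref{eq:phase} and \eqref{eq:zr}, velocities that differ from $v_\perp$ by a large factor $\me^{\theta}$ enter only with a weight of order $\me^{-\theta}$.

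\section{Conclusion}
For an absorbing planar wall, the quantum reflection probability determines the Casimir--Polder potential at every temperature, and with it the phase and the distance of the reflection. For all power laws with $n>2$, and for the full potential at $T\le T_*$, the phase and the distance follow from one integral each, and the potential follows from a linear equation. The bound $T_*$ is sufficient, and we do not claim that it is sharp. Above it, uniqueness still holds, while the explicit formulas are established only when the ray condition~\eqref{eq:ray} is met. The effects of noise, partial absorption and grating edges remain to be studied.

\appendix

\section{Wave functions and the Jost function}\label{app:jost}
\subsection{The absorbed wave}
By Cauchy's estimates, the asymptotic form of $W$ at $z\to0$ may be differentiated. We use the Liouville--Green theorem~\cite[Ch.~6, Theorems 2.2 and 11.1]{Olver}. It provides a solution $W^{-1/4}\me^{\mi S}(1+\epsilon)$ with $|\epsilon|,|W^{-1/2}\epsilon'|\le\me^{\mathcal V}-1$ along paths that leave the origin in a fixed direction and on which $\Im S$ does not increase. Here,
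\begin{equation}
\mathcal V=\int\left|W^{-1/4}(W^{-1/4})''+k^2W^{-1/2}\right||\md z|\,,
\end{equation}
which is $O(|z|^{n/2-1})$ for the paths below. The real axis gives the solution~\eqref{eq:phi}, with $\phi'\sim-\mi W^{1/4}\me^{\mi S}$. It is unique, because a second solution behaves as $W^{-1/4}\me^{-\mi S}$.

Next, take the path from $0$ along the ray to $x\me^{-\mi\pi/n}$ and then along the circular arc to $x$. For $z=x\me^{-\mi\theta}$ with $0\le\theta\le\pi/n$,
\begin{align}
\partial_x\Im S&=-\sqrt{w_0}\,x^{-n/2}\left\{\sin[(n/2-1)\theta]+o(1)\right\}\,,\\
\partial_\theta\Im S&=\sqrt{w_0}\,x^{1-n/2}\left\{\cos[(n/2-1)\theta]+o(1)\right\}\,.
\end{align}
Since $0<(n/2-1)\pi/n<\pi/2$, $\Im S$ decreases along this path for small $x$. The corresponding solution has the form~\eqref{eq:phi} on the real axis and is therefore $\phi$. On the ray, $\Im S$ grows like $x^{1-n/2}$ as $x\to0$, so $\phi$ and $\phi'$ vanish faster than any power.

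On the real axis, $\phi_0=\phi(\cdot,0)$ obeys $|\phi_0|^2=O(z^{n/2})$ as $z\to0$, and variation of constants gives
\begin{equation}
\phi(z,k^2)=\phi_0(z)-k^2\int_0^z\Im\left[\phi_0(t)\overline{\phi_0(z)}\right]\phi(t,k^2)\,\md t\,.
\end{equation}
Iteration shows that $\phi$ is entire in $k^2$, with
\begin{equation}
\left|\phi/\phi_0\right|,\ \left|\phi'/\phi_0'\right|\le\exp\left(|k|^2\int_0^z|\phi_0|^2\,\md t\right)\,. \label{eq:phibound}
\end{equation}

\subsection{The Jost solution}
The function $M=\me^{-\mi kz}f$ solves
\begin{equation}
M(z,k)=1-\int_0^\infty\frac{\me^{2\mi kt}-1}{2\mi k}\,W(z+t)\,M(z+t,k)\,\md t\,. \label{eq:M}
\end{equation}
For $\Im k\ge0$, the fraction is bounded by $\min(t,1/|k|)$. The iteration converges for $\Re z>0$, and $M\to1$, $M'\to0$ as $z\to\infty$ in closed sectors. For $\pi/2<\arg k\le\pi$, $f$ and $f'$ therefore decay exponentially on the ray $\arg z=-\pi/n$. For real $z$, we obtain
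\begin{equation}
|M-1|,\ |M'/k|\le\exp\left(\frac1{|k|}\int_z^\infty W\,\md t\right)-1\,. \label{eq:fbound}
\end{equation}
As for superpositions of Yukawa potentials~\cite{Newton}, the paths in each term of the iteration can be turned to $\arg t=\theta$ with $|\theta|<\pi/2$. This continues $M$ analytically to $\Im(k\me^{\mi\theta})>0$ and proves (i).

\subsection{Bounds and factorisation}
For any solution of Eq.~\eqref{eq:schr} and any $\varkappa\ge|k|$, Gronwall's inequality for $N=|\psi|+|\psi'|/\varkappa$ gives
\begin{equation}
N(z)\le N(z')\exp\left[\varkappa(z-z')+\frac1\varkappa\int_{z'}^\infty W\,\md t\right]\,,\qquad z\ge z'>0\,. \label{eq:gronwall}
\end{equation}
For large $|k|$, the exponents in Eqs.~\eqref{eq:phibound} and \eqref{eq:fbound} are both $O(|k|^\nu)$ at the point $z'=|k|^{-2/n}$. We evaluate the Wronskian there, and we propagate $\phi$ from there to a fixed $z$ with Eq.~\eqref{eq:gronwall}. This yields
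\begin{equation}
|F(k)|\le C\me^{C|k|^\nu}\,,\qquad|\phi(z,k^2)|\le C_z\me^{|k|z+C|k|^\nu}\qquad(\Im k\ge0)\,. \label{eq:upper}
\end{equation}

In the closed first quadrant, $\Im k^2\ge0$. Integrating $[\Im(\bar\psi\psi')]'=-\Im k^2\,|\psi|^2$ from the wall and from infinity gives $\Im(\bar\phi\phi')\le-1$ and $\Im(\bar ff')\ge0$, respectively. Thus,
\begin{equation}
\Im\left(F\bar\phi\bar f\right)=|\phi|^2\Im(\bar ff')-|f|^2\Im(\bar\phi\phi')\ge|f|^2\,,
\end{equation}
so that $|F|\ge|f|/|\phi|$ at every $z>0$. This proves (ii). Choosing $z$ small and using Eqs.~\eqref{eq:fbound} and \eqref{eq:upper}, we find, in this quadrant and for every $\epsilon>0$,
\begin{equation}
1/|F(k)|\le C_\epsilon\,\me^{\epsilon|k|}\,. \label{eq:lower}
\end{equation}

Since $0<\nu<1$, the function $\exp[-C'(1-\mi k)^\nu]$ is outer, and its product with $F$ is bounded for large $C'$. A bounded holomorphic function in the upper half-plane is the product of a constant phase, a Blaschke product, an outer function, a singular inner function and a factor $\me^{\mi kd}$ with $d\ge0$~\cite[Ch.~II]{Garnett}. The same therefore holds for $F$, and $\ln|F(t)|/(1+t^2)$ is integrable. The singular measure is supported on the real zeros of $F$. These are isolated and of finite order, whereas a point mass would make $F$ vanish faster than any power. Hence, there is no singular factor. Finally, $d>0$ would give $|F(\mi\kappa)|\le C\me^{-d\kappa+C\kappa^\nu}$, in conflict with Eq.~\eqref{eq:lower}. This proves (iii).

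\section{The Marchenko equation}\label{app:marchenko}
As $\int_z^\infty tW\,\md t<\infty$, the Jost solution has the representation~\cite[Sec.~3.1]{Marchenko}
\begin{equation}
f(z,k)=\me^{\mi kz}+\int_z^\infty A(z,y)\,\me^{\mi ky}\,\md y\,,\qquad A(z,z)=-\frac12\int_z^\infty W\,\md t\,, \label{eq:levin}
\end{equation}
where $A$ is real and continuous, and $A(z,\cdot)$ is bounded and integrable. This gives Eq.~\eqref{eq:U}.

To derive Eq.~\eqref{eq:marchenko}, let $\eta$ be a real smooth function with compact support in $(z,\infty)$, and let $\hat\eta(k)=\int\eta(y)\me^{\mi ky}\md y$. By Eqs.~\eqref{eq:upper} and \eqref{eq:lower}, the function $\Psi(k)=2\mi k\phi(z,k^2)/F(k)$ is holomorphic in the first quadrant and $O(\me^{(z+\epsilon)|k|})$ there. For $k>0$, it equals $f(z,-k)+r(k)f(z,k)$ and is bounded. Thus, $(k+\mi)^2\Psi\hat\eta$ is of exponential type and bounded on both half-axes. By the Phragm\'en--Lindel\"of theorem, it is bounded in the quadrant, and
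\begin{equation}
\int_0^\infty\Psi(k)\hat\eta(k)\,\md k=\mi\int_0^\infty\Psi(\mi\kappa)\hat\eta(\mi\kappa)\,\md\kappa\,.
\end{equation}
On the imaginary axis, $f$ is real and $\Im(\bar\phi F)=f$, so that $\Im\Psi(\mi\kappa)=\rho(\kappa)f(z,\mi\kappa)/2$. We take the real part and define $r(-k)=\overline{r(k)}$, which gives
\begin{equation}
\frac1{2\pi}\int_{-\infty}^\infty\left[f(z,-k)+r(k)f(z,k)\right]\hat\eta(k)\,\md k+\frac1{2\pi}\int_0^\infty\rho(\kappa)f(z,\mi\kappa)\hat\eta(\mi\kappa)\,\md\kappa=0\,.
\end{equation}
After inserting Eq.~\eqref{eq:levin}, this is Eq.~\eqref{eq:marchenko} integrated against $\eta$.

The integral operator in Eq.~\eqref{eq:marchenko} is bounded on $L^2(z,\infty)$, because $|r|\le1$ and because of Eq.~\eqref{eq:lower}. Its kernel is real, so it suffices to consider real solutions. The difference $\eta$ of two such solutions satisfies
\begin{equation}
\int_{-\infty}^\infty\left[|\hat\eta(k)|^2+r(k)\hat\eta(k)^2\right]\md k+\int_0^\infty\rho(\kappa)\hat\eta(\mi\kappa)^2\,\md\kappa=0\,.
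\end{equation}
Since $|r|<1$ for $k\ne0$ and $\rho>0$, it follows that $\eta=0$.

\section{The Casimir--Polder potential on the ray}\label{app:CP}
\subsection{Decomposition of the Fresnel factor}
Eliminating $\varepsilon=1+(w^2-1)/u$ from Eq.~\eqref{eq:g}, and differentiating at fixed $\chi$ with $\partial_uw=(w^2-1)/(2uw)$, gives
\begin{equation}
g=2\,\frac{(w-1)\left[w+(1-u)^2\right]}{(w+1)(w-1+u)}\,,\qquad-\partial_ug=\frac{1-u}{w}\,\Sigma\,(2+\Sigma)\,,\qquad\Sigma=\frac{w-1}{w-1+u}\,. \label{eq:dg}
\end{equation}
Hence, $g$ decreases in $u$ and $0<g\le2$. As $a$ is bounded and $O(\zeta^{-2})$, $h$ is positive, non-decreasing and bounded. By Eq.~\eqref{eq:CP}, $W$ is then holomorphic for $\Re z>0$, and $z^3W$ tends to $2h(\infty)$ at the origin and to $2h(0^+)$ at infinity, uniformly in closed sectors. Thus, $W$ is admissible with $n=3$.

We define $G_*(\zeta)=a(\zeta)g(1,\chi(\zeta))$ and $G_u(\zeta)=-a(\zeta)\partial_ug(u,\chi(\zeta))$. With the step function $\Theta$,
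\begin{equation}
a(\zeta)\,g(\zeta^2/s^2,\chi(\zeta))\,\Theta(s-\zeta)=G_*(\zeta)\,\Theta(s-\zeta)+\int_0^1G_u(\zeta)\,\Theta(s\sqrt u-\zeta)\,\md u\,. \label{eq:layers}
\end{equation}

A function of $X$ is a Stieltjes function, that is, of the form of $\chi$ in Eq.~\eqref{eq:KK} with $\xi^2$ replaced by $X$, if and only if it is holomorphic off $(-\infty,0]$, non-negative for $X>0$, and has a non-positive imaginary part for $\Im X>0$~\cite[Ch.~7]{Schilling}. We take $X=\zeta^2$. If such a function does not exceed one for $X>0$, its representation shows that it is an average of
\begin{equation}
p_t(\zeta)=\frac1{1+t\zeta^2}\,,\qquad t\in[0,\infty]\,,\qquad p_\infty=0\,,
\end{equation}
with respect to a probability measure. The criterion passes from $\chi$ to $w-1$, and from there to $(w-1)/(w-1+\lambda)$ for every $\lambda>0$. The choices $\lambda=u,1,2$ show that $\Sigma$, $1-1/w$ and $(w-1)/(w+1)$ are such averages. So is $a/a(0)$, with $0<t<\infty$. By Eq.~\eqref{eq:dg}, $G_u$ is therefore $(1-u)a(0)$ times an average of the functions
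\begin{equation}
G=p_{t_0}\,(1-p_{t_1})\,E\,,\qquad E=p_{t_2}+p_{t_3}+p_{t_2}p_{t_3}\,,\qquad0<t_0<\infty\,. \label{eq:elem}
\end{equation}
Likewise, $G_*$ is $2a(0)$ times an average of $p_{t_0}p_{t_2}$, which is the case $t_1=t_3=\infty$.

\subsection{Zero temperature}
We claim that each function~\eqref{eq:elem} satisfies
\begin{equation}
\Im\int_0^{s}G(\zeta)\,\md\zeta\ge0\qquad\text{for }\arg s=\pi/3\,. \label{eq:claim}
\end{equation}
As $\zeta$ moves outwards on this ray, the arguments of the non-zero factors $p_t$ and $1-p_t$ do not increase. They stay in $[-2\pi/3,0]$ and $[0,2\pi/3]$, respectively. For the factor $E$, let $t_2\ge t_3$. If $t_2\ge2t_3$, then
\begin{equation}
E=\frac{2t_2-t_3}{t_2-t_3}\,p_{t_2}+\frac{t_2-2t_3}{t_2-t_3}\,p_{t_3}
\end{equation}
has non-negative coefficients, so we may replace $E$ by a single $p_t$. The same is true in the limiting cases $t_2=0$ and $t_2=\infty$. If $t_2<2t_3$, we write $E=3p_{t_2}p_{t_3}/p_{t_4}$ with $t_4=(t_2+t_3)/3<t_3$. With $y_i=t_i|\zeta|^2$ and $D_i=y_i+1/y_i-1$,
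\begin{equation}
\frac{\md\arg E}{\md\ln|\zeta|}=\sqrt3\left(\frac1{D_4}-\frac1{D_2}-\frac1{D_3}\right)\,.
\end{equation}
Now $D_2+D_3\le3y_4+2/y_4-2\le4D_4$, because $y_4+2/y_4>2$. Hence, $1/D_2+1/D_3\ge4/(D_2+D_3)\ge1/D_4$, and $\arg E$ decreases from $0$ to $-2\pi/3$, just as $\arg p_t$ does.

In each case, $\arg(\me^{\mi\pi/3}G)$ does not increase and stays in $[-\pi,\pi]$. Thus, $\Im(G\,\md\zeta)$ changes sign at most once along the ray, from positive to negative. Its integral over the whole ray vanishes, since $G=O(\zeta^{-2})$ allows the path to be turned onto the real axis. This proves Eq.~\eqref{eq:claim}.

At $T=0$, Eq.~\eqref{eq:layers} gives
\begin{equation}
h(s)=\int_0^sG_*\,\md\zeta+\int_0^1\md u\int_0^{s\sqrt u}G_u\,\md\zeta\,.
\end{equation}
This function is holomorphic and bounded for $|\arg s|\le\pi/3$, where $|p_t(\zeta)|\le2p_t(|\zeta|)$. Turning the path in Eq.~\eqref{eq:CP} and using Eq.~\eqref{eq:claim}, we obtain
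\begin{equation}
\Im W\!\left(x\me^{-\mi\pi/3}\right)=-\int_0^\infty\me^{-sx}s^2\,\Im h\!\left(s\me^{\mi\pi/3}\right)\md s\le0\,. \label{eq:T0}
\end{equation}

\subsection{Finite temperature}
Let $J(y)=\Im\Gamma(3,y\me^{-\mi\pi/3})$, with the incomplete gamma function $\Gamma$. Equations~\eqref{eq:CP} and \eqref{eq:layers} give
\begin{equation}
-x^3\Im W\!\left(x\me^{-\mi\pi/3}\right)=\zeta_1\sum_{j\ge1}\left[G_*(\zeta_j)J(\zeta_jx)+\int_0^1G_u(\zeta_j)\,J(\zeta_jx/\sqrt u)\,\md u\right]\,. \label{eq:sum}
\end{equation}
The term $j=0$ is absent because its contribution to $z^3W$ is real. The right-hand side is the trapezoidal sum of the integral for $T=0$, which is non-negative by Eq.~\eqref{eq:T0}. It remains to bound the difference.

We have $J(0)=0$ and $J'(y)=y^2\Im\exp(-y\me^{-\mi\pi/3})$. Therefore, $|J'|\le y^2\me^{-y/2}$, $|J''|\le(2y+y^2)\me^{-y/2}$, and
\begin{equation}
\int_0^\infty|J''|\,\md y\le24\,,\qquad\int_0^\infty\frac{|J|}{y^2}\,\md y\le\int_0^\infty\frac{|J'|}{y}\,\md y\le4\,.
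\end{equation}
Each function~\eqref{eq:elem} is a sum of three products $\Pi$ of at most three factors $p_t$ and one factor $1-p_t$. For real $\zeta$, such a product obeys $0\le\Pi\le1$. Its logarithmic derivative $\lambda=\zeta\Pi'/\Pi$ lies in $[-6,2]$, and $\zeta\lambda'$ lies in $[-4,0]$. From $\zeta^2\Pi''=(\lambda^2-\lambda+\zeta\lambda')\Pi$, we find $|\zeta\Pi'|\le6$ and $|\zeta^2\Pi''|\le42$. For $\Phi(\zeta)=\Pi(\zeta)J(\zeta x/\sqrt u)$, this yields
\begin{equation}
\int_0^\infty|\Phi''|\,\md\zeta\le(24+12\cdot4+42\cdot4)\frac x{\sqrt u}=\frac{240\,x}{\sqrt u}\,.
\end{equation}
The error of the trapezoidal rule is the integral of $\Phi''$ against the kernel $\frac12(\zeta-\zeta_j)(\zeta_{j+1}-\zeta)$ on each interval, which lies in $[0,\zeta_1^2/8]$. Since $\int_0^\infty\Phi''\md\zeta=0$, we may subtract $\zeta_1^2/16$ from the kernel, and the error is at most $15\zeta_1^2x/\sqrt u$. Adding the contributions to Eq.~\eqref{eq:sum}, we arrive at
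\begin{equation}
x^2\Im W\!\left(x\me^{-\mi\pi/3}\right)\le15\zeta_1^2a(0)\left[2+3\int_0^1\frac{1-u}{\sqrt u}\,\md u\right]=\frac{15}2(\zeta_1\beta)^2\,.
\end{equation}
Equation~\eqref{eq:Tstar} is equivalent to $\zeta_1\beta\le1/6$. The bound is then at most $5/24<\sqrt3/8$, which is the ray condition for $n=3$.

\section{The Jost function at threshold}\label{app:threshold}
Let $z^3W\to\ell$ at infinity, and let $z\ge1$. By Eq.~\eqref{eq:M}, the difference $\Delta(z)=M(z,\mi\kappa)-M(z,0)$ solves
\begin{equation}
\Delta(z)=I(z)-\int_0^\infty t\,W(z+t)\Delta(z+t)\,\md t\,,\qquad I(z)=\int_0^\infty\left(t-\frac{1-\me^{-2\kappa t}}{2\kappa}\right)W(z+t)M(z+t,\mi\kappa)\,\md t\,.
\end{equation}
The bracket lies between $0$ and $\min(t,\kappa t^2)$ and equals $\kappa t^2+O(\kappa^2t^3)$. Splitting the integral at $t=1/\kappa$ gives
\begin{equation}
I(z)=\kappa\int_0^{1/\kappa}t^2\,W(z+t)M(z+t,\mi\kappa)\,\md t+O(\kappa)\,.
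\end{equation}
The function $M$ is bounded and tends to one at infinity, uniformly in $\kappa$. Thus, $I/[\kappa\ln(1/\kappa)]$ is bounded uniformly in $z$ and tends to $\ell$ for each $z$. Since $M(z,0)$ solves the same equation with $I=1$, dominated convergence in the iteration shows that $\Delta/[\kappa\ln(1/\kappa)]\to\ell M(z,0)$. From $M'(z,\mi\kappa)=\int_0^\infty\me^{-2\kappa t}W(z+t)M(z+t,\mi\kappa)\,\md t$, we obtain $\Delta'=\int_z^\infty W\Delta\,\md t+O(\kappa)$, and so $\Delta'/[\kappa\ln(1/\kappa)]\to\ell M'(z,0)$. At fixed $z$, the factor $\me^{-\kappa z}$ and the functions $\phi$ and $\phi'$ change only by $O(\kappa)$. Inserting these results into $F=[\phi,f]$ proves Eq.~\eqref{eq:threshold}.

\end{document}
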